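\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ve}[1]{\overrightarrow{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary proof of the existence and uniqueness\\
of optimal maps on Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bertrand's theorem: on a finite dimensional Alexandrov
space with curvature bounded below, the quadratic Monge problem has a unique
solution, of the form $\exp(-\nabla\phi)$. The proof shows that almost every
transport geodesic can be prolonged beyond its starting point. It uses no charts,
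no Rademacher theorem and no density theorem.
\end{abstract}

\section{Introduction}

This paper gives a new proof of Bertrand's solution \cite{Be} of the mass transport
problem on Alexandrov spaces. We first recall the problem. Given Borel probability
measures $\mu_0,\mu_1$ on a metric space $(X,d)$, Monge's problem for the quadratic
cost asks for a Borel map $s$ with $s_\sharp\mu_0=\mu_1$ which minimizes
\[
\int_X d^2(x,s(x))\,d\mu_0(x).
\]
In Kantorovich's relaxation, one minimizes $\int d^2\,d\Pi$ over all plans, that is,
all measures $\Pi$ on $X\times X$ with marginals $\mu_0$ and $\mu_1$. An admissible
map $s$ defines a plan $(Id,s)_\sharp\mu_0$ with the same cost. Optimal plans exist
by compactness, and the task is to show that they come from a map.

For an absolutely continuous $\mu_0$, this was done in Euclidean space by Brenier
\cite{Br} (see also Knott and Smith \cite{KS}) and on Riemannian manifolds by McCann
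\cite{Mc}. Bertrand extended the result to Alexandrov spaces, the metric spaces with a
lower curvature bound in the sense of triangle comparison. His theorem is as follows;
the terms are defined in Section~\ref{alex} and Subsection~\ref{dual}.

\begin{theorem}[Bertrand]\label{main}
Let $(X,d)$ be an Alexandrov space of finite dimension $n$, and let $\mu_H$ be its
$n$-dimensional Hausdorff measure. Let $\mu_0,\mu_1$ be compactly supported
probability measures with $\mu_0\ll\mu_H$.

Then there is exactly one optimal plan, and it is concentrated on the graph of a Borel
map $F$. This map solves Monge's problem, and there is a $d^2/2$-concave function
$\phi$ such that, for $\mu_0$-almost every $x$, $\phi$ is differentiable at $x$ and
\[
F(x)=\exp_x(-\nabla\phi(x)).
\]
Every solution of Monge's problem equals $F$ almost everywhere for $\mu_0$. If such a
solution is written as $\exp(-\nabla\phi')$, then $\nabla\phi'=\nabla\phi$ almost
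everywhere for $\mu_0$.
\end{theorem}

\begin{remark}
The proof below gives a little more. For $\mu_0$-almost every $x$, the geodesic from
$F(x)$ to $x$ is unique and extends, as a minimizing geodesic, beyond $x$. The vector
$\nabla\phi(x)$ is the velocity of this extension, and the remainder in the first
order expansion of $\phi$ at $x$ is quadratic.
\end{remark}

Several proofs of the theorem, or of part of it, are known. Bertrand differentiates
$\phi$ by Rademacher's theorem, using the charts and the Riemannian structure of
Burago--Gromov--Perelman \cite{BGP} and Otsu--Shioya \cite{OS}. More singular measures
$\mu_0$ are treated in \cite{Be2} with Perelman's DC calculus, and by Rajala and
Schultz \cite{RS} with bi-Lipschitz charts and measurable selections. Other arguments
apply to wider classes of spaces. Gigli \cite{Gi} uses the curvature-dimension
condition. Cavalletti and Huesmann \cite{CH} combine measure contraction,
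non-branching and an approximation by discrete targets. Ambrosio and Rajala \cite{AR}
and Li, Magnabosco and Schultz \cite{LMS} combine a doubling measure with a
strengthened non-branching property. These last four papers produce the map, but not
the differentiability of $\phi$ or the formula for $F$.

We do not aim at such generality. Our point is that the whole of Theorem~\ref{main}
follows from one statement: almost every point is an \emph{interior} point of a
characteristic of the Hopf--Lax evolution. At such a point $\phi$ lies between two
squared distance functions, which gives at once its gradient and the uniqueness of the
target. Apart from Kantorovich duality, we need only the comparison of hinges, the
sum of adjacent angles, and the finiteness of $\mu_H$ on balls.

The ingredients have clear predecessors. When the target is a single point, our volume
argument is essentially the proof by Otsu and Shioya \cite[Section 3]{OS} that a cut
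locus is negligible. Its analogue for convex bodies goes back to McMullen \cite{McM},
and Azagra, Cappello and Haj{\l}asz \cite{ACH} use it to differentiate convex functions
on $\mathbb R^n$. Contact sets with squared distance functions appear in Cabr\'e's work
\cite{Ca}, and the comparison of a transported set with a thin neighbourhood of the
original one appears in \cite{Gi,CH}. Differentiability at a two-sided contact is
classical on manifolds \cite[Theorem A.19]{FF}. Finally, Lemma~\ref{expand} is a form
of Mather's shortening principle \cite[Chapter 8]{Vi}. Petrunin \cite{Pe} obtained it
in nonnegative curvature from gradient flows; we run the same differential inequality
directly on two geodesics, so that no flow has to be constructed. What we contribute
is the combination of these ideas into a direct proof of Theorem~\ref{main}.

Section~\ref{alex} lists the geometric facts we use, and Section~\ref{proof} contains
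the proof. Section~\ref{gen} removes the compactness assumption from the existence and
uniqueness of the map.

\section{Properties of Alexandrov spaces}\label{alex}

Geodesics are minimizing and have constant speed, possibly zero. We write $\gamma_t$
for $\gamma(t)$.

\begin{definition}
An Alexandrov space of curvature at least $k$ is a complete, locally compact, geodesic
space in which the distance from a vertex of a geodesic triangle to a point of the
opposite side is at least the corresponding distance in the comparison triangle, drawn
in the model plane of curvature $k$. Its dimension is its Hausdorff dimension.
\end{definition}

The condition remains true when $k$ is decreased, so we take $k=-\kappa^2$ with
$\kappa>0$. Closed balls are compact by the Hopf--Rinow theorem. We use three textbook
facts, for which see \cite[Section 4.3 and Chapter 10]{BBI}.

\begin{theorem}\label{facts}
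Let $X$ be an Alexandrov space of curvature at least $k$ and finite dimension $n$.
\begin{itemize}
\item[a)] Two nonconstant geodesics issuing from the same point form a well defined
angle. The distance between their other endpoints is at most the distance between the
endpoints of a hinge with the same side lengths and the same angle in the model plane.
\item[b)] A geodesic issuing from an interior point of another geodesic forms, with
the two parts of the latter, two angles whose sum is $\pi$.
\item[c)] The $n$-dimensional Hausdorff measure $\mu_H$ is finite on balls.
\end{itemize}
\end{theorem}

A geodesic issuing from $x$ has an initial velocity in the tangent cone $T_xX$, given
by its direction and its speed. For $u,v\in T_xX$ we set
$\ip uv=|u||v|\cos\angle(u,v)$, which is $0$ if one of the vectors vanishes. Thus
\begin{equation}\label{equal}
|u|^2+|v|^2\le 2\ip uv\quad\Longrightarrow\quad u=v .
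\end{equation}
We denote by $\ve{xw}$ the initial velocity of any geodesic $[0,1]\to X$ from $x$ to
$w$, and we write $w=\exp_x(\ve{xw})$. This is unambiguous: by a), a geodesic on
$[0,1]$ is determined by its initial velocity.

We write $v'=-v$ if $\ip{v'}{\cdot}=-\ip v\cdot$. By \eqref{equal}, a vector has at
most one such opposite. For a geodesic $\gamma$, let $\gamma_t^+$ and $\gamma_t^-$ be
the initial velocities of $s\mapsto\gamma_{t+s}$ and $s\mapsto\gamma_{t-s}$. Fact b)
says that at interior times
\begin{equation}\label{opp}
\ip{\gamma_t^-}{\cdot}=-\ip{\gamma_t^+}{\cdot},
\qquad\text{that is,}\qquad \gamma_t^-=-\gamma_t^+ .
\end{equation}

\begin{definition}\label{grad}
A function $f$ is differentiable at $x$, with gradient $\nabla f(x)=v\in T_xX$, if $v$
has an opposite and, for all choices of the vectors $\ve{xw}$,
\[
f(w)=f(x)+\ip v{\ve{xw}}+o(d(x,w))\qquad\text{as } w\to x .
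\]
\end{definition}

The gradient is unique, by \eqref{equal} and the density of geodesic directions. It
agrees almost everywhere with the gradient computed in charts; see
Remark~\ref{charts}.

Fact a) will be used in the following form.

\begin{lemma}[Cosine inequality]
If $d(x,y)\le D$ and $d(x,w)\le D$, then, with $C=1+2\kappa D$,
\begin{equation}\label{cos}
d^2(y,w)\le d^2(x,y)-2\ip{\ve{xy}}{\ve{xw}}+C\,d^2(x,w).
\end{equation}
\end{lemma}

\begin{proof}
The cases $y=x$ and $w=x$ are trivial. Otherwise, by a), we may work in the model
plane. There, at distance $\rho$ from $y$, the Hessian of $d^2(y,\cdot)/2$ has
eigenvalues $1$ and $\kappa\rho\coth(\kappa\rho)\le 1+\kappa\rho$. Since $\rho\le2D$
on the segment from $x$ to $w$, Taylor's formula gives \eqref{cos}.
\end{proof}

\section{Optimal map on an Alexandrov space}\label{proof}

Here is the plan of the proof. Duality provides a potential $\phi$, which we view as
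the time $1$ of a Hopf--Lax evolution. Every point is reached by a characteristic at
a later time $T>1$. Between the times $1$ and $T$, characteristics spread apart by a
factor at most $T^C$. Their positions at time $1$ therefore fill most of the volume
when $T$ is close to $1$. At each of these positions, the gradient of $\phi$ and the
target can be read off from the characteristic.

\subsection{Kantorovich duality}\label{dual}

\begin{definition}
A real function on $X$ is $c$-concave if it is an infimum of functions of the form
$c(\cdot,y)-a$, with $y\in X$ and $a\in\mathbb R$.
\end{definition}

We use $c=d^2/2$. A $d^2/2$-concave function is also $d^2$-concave, as it is called in
the statement of \cite{Be}, because $d^2(x,y)/2=\min_z\,(d^2(x,z)+d^2(z,y))$.

\begin{theorem}[Kantorovich duality, {\cite[Theorems 4.1 and 5.10]{Vi}}]\label{kanto}
Let $\mu_0,\mu_1$ be compactly supported probability measures on a metric space, and
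let $Y$ be the support of $\mu_1$. Optimal plans exist, and there is a continuous
function $\psi:Y\to\mathbb R$ with the following property. If
\begin{equation}\label{phi}
\phi(x)=\min_{y\in Y}\Big(\frac{d^2(x,y)}2-\psi(y)\Big),
\end{equation}
then every optimal plan is concentrated on the set of pairs $(x,y)$ such that $y$
attains this minimum.
\end{theorem}

\subsection{An optimal plan is concentrated on a graph}

In this subsection, $Y$ is any nonempty compact subset of $X$ and $\psi$ is any
continuous function on $Y$. Fix a closed ball $K=\bar B(o,R)$ containing $Y$, with
$R>0$, and let $C$ be the constant in \eqref{cos} for $D=4R$. For $t>0$, define the
continuous function
\[
\phi_t(x)=\min_{y\in Y}\Big(\frac{d^2(x,y)}{2t}-\psi(y)\Big),\qquad x\in X .
\]
Thus $\phi_1$ is the function $\phi$ of \eqref{phi}.

\begin{definition}
For $T\ge1$, let $\Gamma_T$ be the set of geodesics $\gamma:[0,T]\to X$ such that
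$\gamma_T\in K$ and $\gamma_0$ is a point of $Y$ attaining the minimum which defines
$\phi_T(\gamma_T)$. We call these geodesics characteristics.
\end{definition}

Every point of $K$ is the final point of some element of $\Gamma_T$. Characteristics
have length at most $2R$, so they stay in $\bar B(o,2R)$, a set of diameter at most
$D$. The set $\Gamma_T$ is compact by the Arzel\`a--Ascoli theorem.

\begin{lemma}[Two-sided contact]\label{contact}
Let $\gamma\in\Gamma_T$, $0<t\le T$ and $x=\gamma_t$. Then $\gamma_0$ attains the
minimum which defines $\phi_t(x)$, and for every $w\in\bar B(o,2R)$,
\begin{align}
\phi_t(w)-\phi_t(x)&\le-\ip{\gamma_t^-}{\ve{xw}}+\frac{C\,d^2(x,w)}{2t},\label{up}\\
\phi_t(w)-\phi_t(x)&\ge\ip{\gamma_t^+}{\ve{xw}}-\frac{C\,d^2(x,w)}{2(T-t)}
\qquad\text{if } t<T.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Let $\ell$ be the speed of $\gamma$, so that $\phi_T(\gamma_T)+\psi(\gamma_0)=T\ell^2/2$.
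Suppose that $t<T$. For $y\in Y$, the triangle and Cauchy--Schwarz inequalities give
\[
\frac{d^2(\gamma_T,y)}{T}\le\frac{d^2(\gamma_T,w)}{T-t}+\frac{d^2(w,y)}{t}.
\]
Hence $\phi_T(\gamma_T)\le\phi_t(w)+d^2(\gamma_T,w)/(2(T-t))$. Together with the
definition of $\phi_t$, this yields
\[
\frac{T\ell^2}{2}-\frac{d^2(\gamma_T,w)}{2(T-t)}
\ \le\ \phi_t(w)+\psi(\gamma_0)\ \le\ \frac{d^2(\gamma_0,w)}{2t}.
\]
At $w=x$ both bounds equal $t\ell^2/2$, which proves the first claim. Now subtract
$t\ell^2/2=\phi_t(x)+\psi(\gamma_0)$ throughout, and apply \eqref{cos} with
$\ve{x\gamma_0}=t\gamma_t^-$ and $\ve{x\gamma_T}=(T-t)\gamma_t^+$. This gives
\eqref{up} and \eqref{low}. If $t=T$, the first claim holds by definition, and
\eqref{up} follows in the same way from the upper bound alone.
\end{proof}

\begin{lemma}[Spreading of characteristics]\label{expand}
For $\gamma,\eta\in\Gamma_T$, we have $d(\gamma_T,\eta_T)\le T^C\,d(\gamma_1,\eta_1)$.
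\end{lemma}

\begin{proof}
Set $f(t)=d^2(\gamma_t,\eta_t)$ and fix $t\in(1,T)$. Join $p=\gamma_t$ to $q=\eta_t$ by
a geodesic, with midpoint $m$ and with velocities $\ve{pq}$, $\ve{qp}$ at its two ends.
Add \eqref{up} for $\gamma$ with $w=q$ to \eqref{up} for $\eta$ with $w=p$. The values
of $\phi_t$ cancel, and
\[
S:=\ip{\gamma_t^-}{\ve{pq}}+\ip{\eta_t^-}{\ve{qp}}\le\frac{C f(t)}{t}.
\]
For small $h>0$, \eqref{cos} at $p$ and \eqref{opp} give
\[
d^2(m,\gamma_{t+h})\le\frac{f(t)}4+h\ip{\gamma_t^-}{\ve{pq}}+O(h^2),
\]
and likewise for $\eta$ at $q$. Therefore
\[
f(t+h)\le2d^2(m,\gamma_{t+h})+2d^2(m,\eta_{t+h})\le f(t)+2hS+O(h^2).
\]
So the Lipschitz function $f$ satisfies $f'(t)\le2Cf(t)/t$ wherever it is
differentiable, and $t^{-2C}f(t)$ is nonincreasing on $[1,T]$.
\end{proof}

For $T>1$, consider the compact set $Z_T=\{\gamma_1:\gamma\in\Gamma_T\}$.

\begin{lemma}[Volume]\label{vol}
$\mu_H(K\setminus Z_T)$ tends to $0$ as $T$ decreases to $1$.
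\end{lemma}

\begin{proof}
By Lemma~\ref{expand}, $\gamma_1\mapsto\gamma_T$ is a well defined $T^C$-Lipschitz map
from $Z_T$ onto $K$. Hence $\mu_H(Z_T)\ge T^{-nC}\mu_H(K)$. Since
$d(\gamma_1,\gamma_T)\le2R(T-1)$, both $Z_T$ and $K$ lie in the ball
$K_T=\bar B(o,R+2R(T-1))$. These balls have finite measure and decrease to $K$, so
\[
\mu_H(K\setminus Z_T)\le\mu_H(K_T)-\mu_H(Z_T)\le\mu_H(K_T)-T^{-nC}\mu_H(K)
\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proposition}\label{key}
There are a Borel set $Z\subset K$ with $\mu_H(K\setminus Z)=0$ and a Borel map
$F:X\to X$ such that, for every $x\in Z$:
\begin{itemize}
\item[i)] $F(x)$ is the only point attaining the minimum in \eqref{phi}, and only one
geodesic joins it to $x$;
\item[ii)] $\phi$ is differentiable at $x$, and $F(x)=\exp_x(-\nabla\phi(x))$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z=K\cap\bigcup_{j\ge1}Z_{1+1/j}$, which has full measure in $K$ by
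Lemma~\ref{vol}. Let $x\in Z$, say $x=\gamma_1$ with $\gamma\in\Gamma_T$ and $T>1$. By
Lemma~\ref{contact} with $t=1$ and by \eqref{opp}, the point $\gamma_0$ attains the
minimum in \eqref{phi}, and
\begin{equation}\label{taylor}
\phi(w)=\phi(x)+\ip{\gamma_1^+}{\ve{xw}}+O(d^2(x,w)).
\end{equation}
Thus $\nabla\phi(x)=\gamma_1^+$ and $\exp_x(-\nabla\phi(x))=\exp_x(\gamma_1^-)=\gamma_0$.

Let $\eta:[0,1]\to X$ be any geodesic from any minimizer in \eqref{phi} to $x$. Then
$\eta\in\Gamma_1$. Compare \eqref{up} for $\eta$ with \eqref{taylor}, and let $w$ tend
to $x$ along a geodesic with initial velocity $u$. We obtain
$\ip{\eta_1^-}u\le\ip{\gamma_1^-}u$. The choices $u=\eta_1^-$ and $u=\gamma_1^+$ give,
using \eqref{opp} for the second,
\[
|\eta_1^-|^2\le\ip{\gamma_1^-}{\eta_1^-}
\qquad\text{and}\qquad
|\gamma_1^-|^2\le\ip{\gamma_1^-}{\eta_1^-}.
\]
By \eqref{equal}, $\eta_1^-=\gamma_1^-$, so $\eta=\gamma|_{[0,1]}$. This proves i) and
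ii) with $F(x)=\gamma_0$.

Set $F(x)=x$ outside $Z$. The restriction of $F$ to each compact set $K\cap Z_{1+1/j}$
has a compact graph, because $\Gamma_{1+1/j}$ is compact. It is therefore continuous,
and $F$ is Borel.
\end{proof}

\subsection{Uniqueness property}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $Y$, $\psi$ and $\phi$ from Theorem~\ref{kanto}, and a ball $K$ containing both
supports. The function $\phi$ is $d^2/2$-concave by its definition. Let $Z$ and $F$ be
given by Proposition~\ref{key}. Since $\mu_0\ll\mu_H$, we have $\mu_0(Z)=1$, so
ii) gives the formula for $F$.

By Theorem~\ref{kanto} and i), every optimal plan is concentrated on the graph of $F$.
Its first marginal is $\mu_0$, so it equals $(Id,F)_\sharp\mu_0$. Optimal plans exist,
hence this is the only one, and $F_\sharp\mu_0=\mu_1$. Since every admissible map
defines a plan with the same cost, $F$ solves Monge's problem.

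If $s$ is another solution, then $(Id,s)_\sharp\mu_0$ is an optimal plan, so $s=F$
almost everywhere. If moreover $s=\exp(-\nabla\phi')$, then for almost every $x$ both
$-\nabla\phi'(x)$ and $-\nabla\phi(x)$ are initial velocities of geodesics
$[0,1]\to X$ from $x$ to $F(x)$. By i) they are equal, and so
$\nabla\phi'(x)=\nabla\phi(x)$.
\end{proof}

\begin{remark}\label{charts}
This remark is not part of the proof. It checks that our gradient is the one meant in
\cite{Be}. There, gradients are defined at regular points, where $T_xX$ is Euclidean,
through bi-Lipschitz charts $\Phi=(d(p_1,\cdot),\dots,d(p_n,\cdot))$. Almost every
point is regular, and countably many charts cover the regular points \cite{BGP,OS}.
Proposition~\ref{key} with $Y=\{p_i\}$ shows that each coordinate is differentiable
almost everywhere in the sense of Definition~\ref{grad}. So at almost every point $x$
of the chart,
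\[
\Phi(w)-\Phi(x)=L(\ve{xw})+o(d(x,w))
\]
for a linear map $L:T_xX\to\mathbb R^n$, which is invertible since $\Phi$ is
bi-Lipschitz. The Riemannian metric of \cite{OS} is the one which makes $L$ an
isometry. At such a point, Definition~\ref{grad} is thus equivalent to the
differentiability of $f\circ\Phi^{-1}$ at $\Phi(x)$, with Riemannian gradient
$L(\nabla f(x))$.
\end{remark}

\section{Generalization to noncompact supports}\label{gen}

The following known extension \cite{Be} results from Theorem~\ref{main} by a standard
restriction argument. We do not treat the other strictly convex costs considered in
the last section of \cite{Be}.

\begin{corollary}
Let $\mu_0\ll\mu_H$ and $\mu_1$ be probability measures on a finite dimensional
Alexandrov space, and assume that some plan has finite quadratic cost. Then there is
exactly one optimal plan, and it is induced by a map.
\end{corollary}

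\begin{proof}
An optimal plan $\Pi$ exists \cite[Theorem 4.1]{Vi}. Let $(\Pi_x)$ be its
disintegration with respect to $\mu_0$, and let $B_j=\bar B(o,j)$. For large $j$, the
normalized restriction of $\Pi$ to $B_j\times B_j$ is optimal between its own marginals
\cite[Theorem 4.6]{Vi}, and these satisfy the hypotheses of Theorem~\ref{main}. So for
$\mu_0$-almost every $x\in B_j$, the restriction of $\Pi_x$ to $B_j$ is carried by one
point. Letting $j\to\infty$, we see that $\Pi_x$ is a Dirac mass for almost every $x$.
Hence every optimal plan is induced by a map. This applies to the average of two
optimal plans, which forces them to coincide.
\end{proof}

\end{document}
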